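\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\FM{\mathrm{FM}}
\def\Kinf{K^{\infty}}
\def\Ainf{A_{\infty}}
\def\oT{\overline{T}}
\def\oE{\overline{E}}
\def\oF{\overline{F}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\fin{\mathrm{fin}}
\def\one{\mathbf{1}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[Metric trees and the $\Ainf$--Deligne conjecture]
{Metric Trees, the Fulton--MacPherson Operad and a Strict Topological Solution to the $\Ainf$--Deligne Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

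\begin{abstract}
We construct a regular semialgebraic cell decomposition of the Fulton--MacPherson operad of the plane whose operad of cellular chains is the Boardman--Vogt resolution of the minimal operad. This proves a conjecture of Kontsevich and Soibelman. The cell model of Kaufmann and Schwell appears as a subcomplex and deformation retract. Their action on the Hochschild cochains of an $\Ainf$ algebra thereby extends, over $\Z$, to the cells of a strict operad of compact manifolds.

We also show that the Kaufmann--Schwell complexes themselves carry no strict operad structure which realizes the minimal operad cell by cell.
\end{abstract}

\maketitle

\section*{Introduction}

Deligne's conjecture asks for an action of a chain model of the little discs operad on Hochschild cochains. For an $\Ainf$ algebra, the braces and the structure maps generate the minimal operad $\M$ of Kontsevich and Soibelman \cite{KS}. They proved the conjecture by mapping the Boardman--Vogt resolution $\cP$ of $\M$ to the chains of the Fulton--MacPherson operad $\FM$ of the plane. They further conjectured that $\cP$ \emph{is} the operad of cellular chains of a cell decomposition of $\FM$.

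Kaufmann and Schwell \cite{KSch} realized $\M$ as the cellular chains of CW complexes $\Kinf(n)$ glued from products of associahedra and cyclohedra. Their Main Theorem says that this is a cell model for the little discs whose cells are the operations of $\M$. On the level of spaces it is a quasi--operad: composition is associative only up to homotopy. We prove the conjecture of Kontsevich and Soibelman in a form which contains that theorem and replaces the quasi--operad by $\FM$.

\begin{introthm}[Main Theorem]\label{main}
The spaces $\FM(n)$ have finite regular CW decompositions with the following properties.
\begin{enumerate}
\item[(i)] Closed cells are semialgebraically homeomorphic to balls. The symmetric groups permute them freely, and each $\circ_i$ maps a product of two cells homeomorphically onto a cell.
\item[(ii)] $CC_*(\FM)\cong\cP$ as dg--operads over $\Z$.
\item[(iii)] $\Kinf(n)$ is a subcomplex and a strong deformation retract of $\FM(n)$. The inclusion $\M=CC_*(\Kinf)\subset CC_*(\FM)$ has a left inverse which is a quasi--isomorphism of dg--operads.
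\end{enumerate}
Hence $CC_*(\FM)$ acts on the Hochschild cochains of every $\Ainf$ algebra. The action extends that of the cells of $\Kinf$ and induces the Gerstenhaber structure on cohomology.
\end{introthm}

The closest earlier result is due to Salvatore \cite{S2}. He constructs a regular operadic cell decomposition of $\FM$ whose chains are the resolution of the cellular cacti operad, a proper quotient of $\M$. His decomposition has fewer cells than ours. The cacti operad acts for associative algebras, however, so in the $\Ainf$ case one still has to choose a lift to $\M$. Also, his cells are piecewise algebraic only in an infinitesimal sense. To our knowledge the conjecture for $\M$, which is recalled in the introduction of \cite{S2}, has remained open. Other treatments of the failure of associativity use higher homotopies or general rectification \cite{BCLRRW,HS}.

Our proof passes through an operad $\oT$ of nested planar metric trees. It consists of five steps, the last of which is known.

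\begin{introprop}\label{p1}
The operad $\oT$ has a regular CW decomposition as in (i), indexed by the metatrees which form a basis of $\cP$.
\end{introprop}

\begin{introprop}\label{p2}
$CC_*(\oT)\cong\cP$ as dg--operads over $\Z$.
\end{introprop}

\begin{introprop}\label{p3}
The cells of the metatrees with one vertex form a copy of $\Kinf(n)$, which is a strong deformation retract of $\oT(n)$.
\end{introprop}

\begin{introprop}\label{p4}
There is a semialgebraic isomorphism of topological operads $\oT\cong\FM$.
\end{introprop}

\begin{introprop}[\cite{KS}]\label{p5}
The operad $\M$ acts on the Hochschild cochains of an $\Ainf$ algebra and induces the Gerstenhaber structure. There is a morphism of dg--operads $\cP\to\M$ which sends a metatree with one vertex to its label.
\end{introprop}

\begin{proof}[Proof of the Main Theorem]
Transport the cells of Proposition \ref{p1} to $\FM$ by Proposition \ref{p4}. This gives (i), and Proposition \ref{p2} gives (ii). By Proposition \ref{p3} the inclusion $\M(n)\subset\cP(n)$ is a quasi--isomorphism, and therefore so is its left inverse from Proposition \ref{p5}. This gives (iii) and the action.
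\end{proof}

It is natural to ask whether the extra cells can be avoided by choosing better compositions on $\Kinf$. If cells are to compose as the trees do, they cannot.

\begin{introthm}\label{nogo}
There is no topological operad structure on $\Kinf$ in which the composite of any two closed cells $C(\sigma)$, $C(\tau)$ is the union of the closed cells occurring in $\sigma\circ_i\tau\in\M$. In particular, the composition of $\M$ is not induced by an operad structure on $\Kinf$ with injective cellular composition maps.
\end{introthm}

We do not decide whether $\M$ can be induced by cellular compositions which are allowed to fold, with degree zero, over further cells.

Several ingredients come from elsewhere. The model of the cyclohedron by a simplex and cubes, and the radial rescaling of a subdivided edge, are from \cite{KSch}; we need both in families. The cubical associahedra and the operation $a+b-ab$ on edge lengths go back to Boardman and Vogt \cite{BV}. That metric trees parametrize planar configurations is classical \cite{St}. The classical homeomorphism is transcendental, so we construct a different one and extend it to the compactifications. In doing so we follow Salvatore \cite{S2} in attaching masses to the points and then removing them with collars.

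The paper is arranged as follows. In \S\ref{trees} we recall $\M$ and $\cP$ and deal with signs. In \S\ref{poly} we show that certain spaces of metric trees are trivial families of balls. In \S\ref{cells} we construct $\oT$ and prove Propositions \ref{p1}--\ref{p3}. Proposition \ref{p4} is proved in \S\ref{compare}, and \S\ref{action} spells out the action. The proof of Theorem \ref{nogo} is in Appendix \ref{app}.

\section{Trees, Metatrees and dg--Operads}\label{trees}

Operads are indexed by nonempty finite sets and are trivial in arity one. We write $I\circ_iJ=(I\setminus\{i\})\amalg J$. Gradings are homological.

\subsection{Trees}
An \emph{$I$--tree} is a finite planar rooted tree with a map from $I$ to its vertices, such that every vertex outside the image has at least two children. Vertices in the image are \emph{white} and the others are \emph{black}. The root may have either color; in \cite{KSch} an extra black vertex is placed below a white root. Trees grow upward, and $|v|$ is the number of children of $v$. An $I$--tree is \emph{stable} if the labelling is injective. The set of stable $I$--trees is $\cT(I)$.

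Let $i\wedge j$ be the highest common vertex of the paths from $i$ and $j$ to the root. We say that $i$ is \emph{left of} $j$ if neither label sits at $i\wedge j$ and the edge from $i\wedge j$ toward $i$ precedes the edge toward $j$.

Contracting edges of an $I$--tree gives an $I$--tree. All leaves are white, and the lower end of an edge is white or has a second child. Therefore:
\begin{itemize}
\item[(E)] The labels above an edge form a nonempty proper subset of $I$, and this subset determines the edge.
\end{itemize}
In particular, one tree contracts onto another in at most one way.

\subsection{The minimal operad}
The group $\M(I)$ has basis $\cT(I)$, with $\deg\tau=2|I|-2-|E(\tau)|$. The differential of $\tau$ is the signed sum of the stable trees which contract to $\tau$ along one edge. For $\sigma\in\cT(I)$ and $\tau\in\cT(J)$, let $\sigma*_i\tau$ be the set of $\upsilon\in\cT(I\circ_iJ)$ which contain $\tau$ as a planar rooted subtree and become $\sigma$ when this subtree is contracted to a vertex $i$. Then
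\[
\sigma\circ_i\tau=\sum_{\upsilon\in\sigma*_i\tau}\pm\upsilon .
\]
See \cite{KS,KSch}. The complex $\Kinf(I)$ has a closed cell
\[
C(\tau)=\prod_{v\text{ white}}W_{|v|+1}\times\prod_{v\text{ black}}K_{|v|}
\]
for each $\tau\in\cT(I)$, where $W$ and $K$ denote cyclohedra and associahedra. The faces of $C(\tau)$ correspond to the stable trees contracting to $\tau$. By (E) no two faces are identified, so $\Kinf(I)$ is a regular CW complex. It is therefore determined by its face poset.

\subsection{Metatrees}
For a partition $\pi$ let $\pi^+$ be the set of blocks with at least two elements.

\begin{df}
Let $|I|\ge2$. A \emph{metatree} on $I$ is defined recursively as
\[
\Theta=\bigl(\sigma;(\eps_B,\Theta_B)_{B\in\pi^+}\bigr),
\]
where $\pi$ is a partition of $I$ into at least two blocks, $\sigma\in\cT(\pi)$, $\eps_B\in\{\fin,\infty\}$, and $\Theta_B$ is a metatree on $B$.
\end{df}

Thus $\Theta$ is a rooted tree with leaves $I$, whose vertices are labelled by stable trees and whose inner edges are finite or infinite. Its degree is the sum of the degrees of the labels plus the number of finite edges. Its \emph{facets} are the metatrees obtained by one of the following moves.
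\begin{enumerate}
\item[(a)] Replace $\sigma$ by a tree occurring in $\del\sigma$.
\item[(b)] Change one $\eps_B$ from $\fin$ to $\infty$.
\item[(c)] Replace one $\Theta_B$ by a facet of $\Theta_B$.
\item[(d)] If $\eps_B=\fin$ and $\Theta_B=(\tau;(\eps_{B'},\Theta_{B'}))$, replace the block $B$ by the blocks of $\Theta_B$, and $\sigma$ by an element of $\sigma*_B\tau$. The blocks of the new partition keep their data.
\end{enumerate}
Different moves give different facets.

The Boardman--Vogt resolution $\cP$ of $\M$, which is also its cobar--bar resolution, has the metatrees as a basis \cite{KS,BM}. The differential is the signed sum of the facets. Up to sign, $\Theta\circ_i\Theta'$ is obtained by grafting along an infinite edge.

\subsection{Signs}
We only need one fact about the signs. There is an augmentation $\cP\to\M\to\mathcal{C}om$ which sends each metatree of degree zero to $\pm1$; it expresses that the cup product is commutative and associative up to homotopy. We normalize the basis in degree zero so that this value is $1$.

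\begin{lem}\label{signs}
Let $X$ be a topological operad of regular CW complexes whose closed cells $C(\Theta)$ are indexed equivariantly by metatrees, with $\dim C(\Theta)=\deg\Theta$. Suppose that the facets of $C(\Theta)$ are the cells of the facets of $\Theta$, and that $\circ_i$ maps $C(\Theta)\times C(\Theta')$ homeomorphically onto $C(\Theta\circ_i\Theta')$. Then $CC_*(X)\cong\cP$ as dg--operads.
\end{lem}

\begin{proof}
We orient the cells by induction on dimension so that $\Theta\mapsto C(\Theta)$ is a chain map. Vertices get the positive orientation. For $\deg\Theta>0$, the image of $\del\Theta$ is a reduced cycle on the sphere $\del C(\Theta)$ with coefficient $\pm1$ on every top cell. It is thus the boundary of exactly one orientation of $C(\Theta)$.

Consider two chain maps to $CC_*(X)$ which agree in degree zero and send each basis element to the same cell up to sign. They agree by induction, since a cell of positive dimension has nonzero boundary. This gives both equivariance and compatibility with $\circ_i$.
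\end{proof}

\section{Polytopes and Metric Trees}\label{poly}

\subsection{Metric trees}
Let $T(I)$ be the space of $I$--trees with positive edge lengths. It is glued from the orthants $[0,\infty)^{E(\tau)}$ by contracting edges of length zero. It is a polyhedral cone whose apex $0$ is the tree without edges. Continuity and semialgebraicity of maps on $T(I)$ can be checked on each closed orthant. Let $\|x\|$ be the greatest edge length of $x$, and put $T^{\le1}(I)=\{x:\|x\|\le1\}$.

The \emph{span} of $B\subset I$ is the smallest subtree containing the labels in $B$, rooted at its lowest vertex. Forget the other labels, and erase the unlabelled vertices which have only one child in the span. This gives a $B$--tree. Each of its edges is a concatenation of edges of $x$, which we call its \emph{segments}. Adding their lengths defines the restriction $x|_B\in T(B)$. Together with repetition of labels along surjections, this makes $T$ a contravariant functor on nonempty finite sets.

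We also use a second restriction. For $\ell_1,\dots,\ell_s\in[0,1]$ put
\[
\ell_1\oplus\dots\oplus\ell_s=1-\prod_a(1-\ell_a).
\]
For $x\in T^{\le1}(I)$, define $x\res B\in T^{\le1}(B)$ like $x|_B$, but combine the segments by $\oplus$. Both restrictions are continuous and semialgebraic, and $x\res B\res{B'}=x\res{B'}$ for $B'\subset B$. We need three properties of $\oplus$, for $\ell\neq0$.
\begin{enumerate}
\item[(O1)] $\bigoplus\ell_a=1$ if and only if some $\ell_a=1$.
\item[(O2)] The ratio $\bigoplus\ell_a/\sum\ell_a$ is at most $1$, and tends to $1$ as $\ell\to0$.
\item[(O3)] $t\mapsto\bigoplus t\ell_a$ is an increasing bijection $[0,1/\max\ell_a]\to[0,1]$.
\end{enumerate}
Property (O1) will produce the composition of $\M$, and (O2) will give continuity when labels collide.

\subsection{Associahedra and families of cyclohedra}
Let $B$ be a finite set, possibly empty. Let $Z(B,k)$ be the space of metric $B$--trees with edge lengths at most $1$ and with $k$ additional upward half--edges, called \emph{stubs}. Stubs have no length and count as children. This space is a finite cubical complex. An edge is \emph{outer} if it does not lie in the span of $B$. Let $Z^\del(B,k)$ consist of the trees with an outer edge of length $1$. We write $D^k$ for the closed unit ball.

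\begin{lem}\label{balls}
\begin{enumerate}
\item[(i)] For $k\ge2$ there is a semialgebraic homeomorphism $Z(\emptyset,k)\to D^{k-2}$ which takes $Z^\del(\emptyset,k)$ onto $\del D^{k-2}$.
\item[(ii)] For $B\ne\emptyset$ and $k\ge0$ there is a semialgebraic homeomorphism
\[
Z(B,k)\to D^k\times T^{\le1}(B)
\]
whose second component is $x\mapsto x\res B$, and which takes $Z^\del(B,k)$ onto $\del D^k\times T^{\le1}(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Record the heights of the $k-1$ vertices at which consecutive stubs meet, up to a common shift. This identifies the trees with arbitrary edge lengths with $\R^{k-1}/\R\one$. Indeed, the minimal entries determine the root and its children, and one continues recursively. The greatest edge length is a continuous, piecewise linear, positively homogeneous function which is positive away from $0$. Radial rescaling proves the claim.

(ii) The case $k=0$ is trivial, so let $k\ge1$.

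\emph{Step 1: making the lengths additive.} For each edge of $x\res B$, multiply the lengths $\ell_a$ of its segments by $\bigoplus\ell_a/\sum\ell_a$. The resulting tree $x'$ satisfies $x'|_B=x\res B$. These formulas are compatible with contracting segments of length zero, and they are continuous by (O2). By (O3), $x\mapsto x'$ is a bijection onto the set of trees $x'$ with $k$ stubs for which $w=x'|_B$ lies in $T^{\le1}(B)$ and all outer edges have length at most $1$.

\emph{Step 2: coordinates for fixed $w$.} For the moment allow arbitrary lengths of outer edges. Draw $x'$ in a disc, and extend the stubs and one further half--edge below the root to the boundary circle. We call these the $k+1$ \emph{ends}. The disc is cut into $k+1$ cyclically ordered regions. The components of the complement of the span in the extended tree are the \emph{branches}. Each branch is attached to the span at one point, terminates in ends, and has only vertices of valence at least three.

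For a region $g$, let $\lambda_g$ be the length of the part of its boundary which runs along the span, counting the two sides of an edge separately. Let $d_g$ be the distance in the tree from the boundary of $g$ to the span. At most one of these two numbers is nonzero. Put $u_g=\lambda_g-d_g$, a continuous piecewise linear function of $x'$. If $\rho=\rho(w)$ is twice the total length of $w$, and $a^+=\max(a,0)$, then
\begin{equation}\label{gaps}
\sum_g u_g^+=\rho,\qquad \max_g u_g\ge0 .
\end{equation}

Conversely, $w$ and any $u$ satisfying \eqref{gaps} come from exactly one tree. The regions with $u_g\ge0$ are those which touch the span, so they divide the ends into the groups belonging to the individual branches. Within a group, $-u_g$ is the distance from the span at which the paths to two consecutive ends part. As in (i), these positive numbers are arbitrary and determine the branch. The branch containing the root end is attached at the root of $w$. Walking once around $w$ from there, a trip of length $\rho$, we must attach the other branches in their cyclic order, spaced by the numbers $u_g\ge0$. This also covers $w=0$.

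Seen from the span, the regions strictly beyond an outer edge form a nonempty proper cyclic interval $J$. If $J^-$ and $J^+$ are its two neighbors, which may coincide, the length of the edge is
\[
\min(0,u_{J^-},u_{J^+})-\max_{g\in J}u_g .
\]
Every $J$ for which this number is positive comes from an outer edge.

\emph{Step 3: radial rescaling.} Every class $v\in\R^{k+1}/\R\one$ has exactly one representative satisfying \eqref{gaps}, and it depends continuously on $(v,\rho)$ for $\rho\ge0$. Let $N_\rho(v)$ be the greatest length of an outer edge of the corresponding tree, or $0$ if there is none.

Fix $v\ne0$ and represent it by the vector with $\max v_g=0$. For $s>0$ the representative of $sv$ is $s(v+c\one)$, where $c\ge0$ solves $\sum(v_g+c)^+=\rho/s$. Hence
\[
\frac{N_\rho(sv)}{s}=\max_J\Bigl(\min(-c,v_{J^-},v_{J^+})-\max_{g\in J}v_g\Bigr)^+ .
\]
As $s$ increases, $c$ decreases weakly to $0$. The right side therefore increases weakly to a finite limit. The limit is positive, as one sees by taking for $J$ a maximal interval on which $v$ is negative. So $N_\rho(sv)$ goes from $0$ to $\infty$ and is strictly increasing where it is positive. It crosses $1$ at a unique $s(v,\rho)>0$, which is consequently continuous and semialgebraic.

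We have identified the compact space $Z(B,k)$ with $\{(v,w):N_{\rho(w)}(v)\le1\}$. Dividing each $v\neq0$ by $s(v/|v|,\rho(w))$ gives the required homeomorphism.
\end{proof}

\section{A strict CW model}\label{cells}

\subsection{Three compactifications}\label{compact}
We apply one construction to three contravariant functors $E=T,A,V$. Both $A(I)$ and $V(I)$ are the space $(\R^2)^I/\R^2$ of not necessarily distinct points modulo translation. A number $\lambda>0$ acts on $T$ and $A$ by scaling, and on $V$ by $\lambda\cdot(f,y)=(\sqrt\lambda f,\lambda y)$. In each case the nonzero orbits, which we call \emph{rays}, form a compact semialgebraic set. Also $x|_S=0$ exactly when all labels of $S$ coincide in $x$.

Let $\oE(I)$ be the set of families of rays $[x_S]$ in $E(S)$, for $S\subset I$ with $|S|\ge2$, such that for $S'\subset S$ the restriction $x_S|_{S'}$ is zero or lies on $[x_{S'}]$. This is a compact semialgebraic set. For $x\in\oE(I)$ and $y\in\oE(J)$, define $(x\circ_iy)_S$ to be $y_S$ if $S\subset J$. Otherwise it is the pullback of $x_{\bar S}$, where $\bar S$ is the image of $S$ in $I$. These maps are closed embeddings and make $\oE$ a strict operad.

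A point of $\oE(I)$ amounts to a ray $[x_I]$ and a point of $\oE(U)$ for every class $U$ of at least two labels which coincide in $x_I$. The sets which occur when this description is iterated, including $I$, are the \emph{clusters} of the point. The \emph{interior} consists of the points whose only cluster is $I$, that is, of the rays with distinct labels. As an operad of sets, $\oE$ is free on the interiors.

The interior is dense. If $x$ and $y$ are interior, then $x\circ_iy$ is the limit obtained by inserting ever smaller copies of $y$ at $i$; for trees, identify the root of $y$ with the vertex $i$. The general case follows by induction. So, to prove that a map from $\oE(I)$ to a metric space is continuous, it suffices to test sequences of interior points converging to arbitrary points.

The operad $\overline A$ is the Fulton--MacPherson operad $\FM$. The usual coordinates, directions and ratios of distances, are read off from the $[x_S]$ with $|S|\le3$. This operad is weakly equivalent to the little discs operad \cite[Proposition 4.9]{S1}. For $|I|\ge2$, the space $\FM(I)$ is a compact semialgebraic manifold with boundary, whose interior is the one above \cite[Proposition 5.2]{LV}.

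\subsection{Splitting a nested tree}
In the rest of this section $E=T$, and rays are represented by trees with $\|x_S\|=1$. For $B\subset I$ with $|B|\ge2$, define $r_B:\oT(I)\to[0,1]$ and $R_B:\oT(I)\to\oT(B)$ by
\[
r_B(x)=\|x_I\res B\|,\qquad
[(R_Bx)_S]=
\begin{cases}
[\,x_I\res B|_S\,]&\text{if }x_I|_S\ne0,\\
[x_S]&\text{if }x_I|_S=0.
\end{cases}
\]
These rays form a compatible family, and $x_I\res B=r_B(x)\,(R_Bx)_B$.

\begin{lem}\label{RB}
The maps $r_B$ and $R_B$ are continuous and semialgebraic. If $r_B(x)=1$ and $B'\subset B$, then $r_{B'}(R_Bx)=r_{B'}(x)$ and $R_{B'}R_Bx=R_{B'}x$.
\end{lem}

\begin{proof}
The last statement follows from $x_I\res B\res{B'}=x_I\res{B'}$. The only other point to check is continuity of the $S$--component of $R_B$ at a point with $x_I|_S=0$. Let $x^k\to x$ with $x^k$ interior. The trees $x^k_I\res B|_S$ and $x^k_I|_S$ have the same edges, and all their segments have lengths tending to $0$. By (O2) the ratios of corresponding edge lengths tend to $1$. So both rays tend to $[x_S]$.
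\end{proof}

Let $\pi$ be a partition of $I$ with at least two blocks and let $\sigma\in\cT(\pi)$. We regard $\sigma$ as an $I$--tree. Let $Z_\sigma\subset\oT(I)$ consist of the points $x$ such that $x_I$ has a set $H$ of edges of length $1$ for which contracting all edges outside $H$ gives $\sigma$. By (E), the set $H$ is unique. Put
\[
D_\sigma=\prod_{v\text{ white}}D^{|v|}\times\prod_{v\text{ black}}D^{|v|-2},
\]
which is a semialgebraic ball of dimension $\deg\sigma$.

\begin{lem}\label{split}
There is a semialgebraic homeomorphism
\[
\bigl(d,(r_B,R_B)_B\bigr):Z_\sigma\longrightarrow D_\sigma\times\prod_{B\in\pi^+}\bigl([0,1]\times\oT(B)\bigr).
\]
The set $d^{-1}(\del D_\sigma)$ is the union of the $Z_{\sigma'}$ over the trees $\sigma'$ occurring in $\del\sigma$.
\end{lem}

\begin{proof}
Cutting along $H$ identifies the space of possible trees $x_I$ with $\prod_vZ(B_v,|v|)$. Here $v$ runs over the vertices of $\sigma$ and $B_v$ is the set of labels at $v$. By Lemma \ref{balls}, $x_I$ is therefore equivalent to a point $d\in D_\sigma$ together with arbitrary trees $x_I\res B\in T^{\le1}(B)$ for $B\in\pi^+$.

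Given $d$ and pairs $(r_B,y_B)$, we must take $x_I\res B=r_B\,(y_B)_B$, which determines $x_I$. A set $S$ with $x_I|_S=0$ lies in one block $B$, and we must take $x_S=(y_B)_S$. These choices do define a preimage. So the map is a continuous bijection of compact spaces.

Finally, $d\in\del D_\sigma$ if and only if there is an edge of length $1$ which lies neither in $H$ nor in the span of a block. Adding such an edge to $H$ gives a stable $\pi$--tree $\sigma'$ which contracts to $\sigma$ along one edge. Conversely, if $x\in Z_{\sigma'}$, the additional edge of $\sigma'$ is such an edge.
\end{proof}

\subsection{The cells}
For $\Theta=(\sigma;(\eps_B,\Theta_B))$ we define recursively
\[
C(\Theta)=\{x\in Z_\sigma:\ R_Bx\in C(\Theta_B)\text{ for all }B\in\pi^+,\ \ r_B(x)=0\text{ if }\eps_B=\infty\}.
\]
By Lemma \ref{split},
\begin{equation}\label{product}
C(\Theta)\cong D_\sigma\times\prod_{\eps_B=\fin}[0,1]\times\prod_{B\in\pi^+}C(\Theta_B).
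\end{equation}
So $C(\Theta)$ is a semialgebraic ball of dimension $\deg\Theta$. Let $\mathring C(\Theta)$ be the interior of this ball.

\begin{prop}[Propositions \ref{p1} and \ref{p2}]
The $C(\Theta)$ are the closed cells of a regular CW decomposition of $\oT$ which satisfies the hypotheses of Lemma \ref{signs}. The symmetric groups permute them freely, and $CC_*(\oT)\cong\cP$.
\end{prop}

\begin{proof}
\emph{The open cells form a partition.} Let $x\in Z_\sigma$. By (O1) and the proof of Lemma \ref{split}, $H$ is the set of \emph{all} edges of length $1$ in $x_I$ exactly when $d(x)\notin\del D_\sigma$ and all $r_B(x)<1$. For each $x\in\oT(I)$ there is exactly one pair $(\pi,\sigma)$ with this property, obtained by contracting all shorter edges. There are at least two blocks, by (E). The marks $\eps_B$ are then determined by whether $r_B(x)=0$, and the $\Theta_B$ are determined by $R_Bx$, by induction.

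\emph{Boundaries.} We go through the factors of \eqref{product}. By Lemma \ref{split}, $\del D_\sigma$ contributes the cells of the facets of type (a). The faces $r_B=0$ give type (b). The boundaries of the $C(\Theta_B)$ give type (c), by induction.

It remains to treat the face $r_B=1$. Let $\Theta_B=(\tau;(\eps_{B'},\Theta_{B'}))$. We claim that
\begin{equation}\label{key}
\{x\in Z_\sigma: r_B(x)=1,\ R_Bx\in Z_\tau\}=\bigcup_{\upsilon\in\sigma*_B\tau}Z_\upsilon .
\end{equation}
Let $x$ belong to the left side. Then $(R_Bx)_B=x_I\res B$ has an edge of length $1$ for each edge of $\tau$. By (O1), each of these has a segment of length $1$. Choose one such segment in each, and add the chosen segments to $H$. Contracting all the remaining edges of $x_I$ gives a tree $\upsilon$ in which the span of $B$ is $\tau$, and contracting this span gives $\sigma$. Thus $\upsilon\in\sigma*_B\tau$ and $x\in Z_\upsilon$.

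Conversely, let $x\in Z_\upsilon$. The edges of $\upsilon$ outside $\tau$ show that $x\in Z_\sigma$. The edges of $\tau$ correspond to edges of length $1$ in $x_I$. By (E), they cut off distinct nonempty proper subsets of $B$, so they are segments of distinct edges of $x_I\res B$. These edges have length $1$ by (O1), and contracting all other edges of $x_I\res B$ gives $\tau$. This proves \eqref{key}.

By Lemma \ref{RB}, the remaining conditions on $R_Bx$ are now equivalent to the conditions on $r_{B'}(x)$ and $R_{B'}x$ prescribed by $(\eps_{B'},\Theta_{B'})$. So the face $r_B=1$ is the union of the cells of the facets of type (d) at $B$. Hence $\del C(\Theta)$ is the union of the cells of all facets of $\Theta$, and we have a regular CW complex.

\emph{Composition.} Let $x\in\mathring C(\Theta)$ and $y\in\mathring C(\Theta')$, where $\Theta'$ is a metatree on $J$. The top tree of $x\circ_iy$ is $x_I$ with the label $i$ replaced by $J$. Let $B$ be the block containing $i$, and put $\tilde B=B\circ_iJ$. If $B=\{i\}$, then $r_{\tilde B}(x\circ_iy)=0$ and $R_{\tilde B}(x\circ_iy)=y$. Otherwise
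\[
r_{\tilde B}(x\circ_iy)=r_B(x),\qquad R_{\tilde B}(x\circ_iy)=(R_Bx)\circ_iy .
\]
Nothing changes for the other blocks. By induction, $x\circ_iy\in\mathring C(\Theta\circ_i\Theta')$.

Grafting at $i$ is injective on pairs of metatrees. So the image of $\circ_i$, which is closed, meets $\mathring C(\Theta\circ_i\Theta')$ exactly in the image of $\mathring C(\Theta)\times\mathring C(\Theta')$. This set is also open in the cell, by invariance of domain, and therefore is the whole cell. Taking closures gives the required homeomorphism.

The construction of the cells is equivariant, and relabelling acts freely on metatrees because their labels are planar. Lemma \ref{signs} now applies.
\end{proof}

\subsection{The subcomplex $\Kinf$}

\begin{proof}[Proof of Proposition \ref{p3}]
The metatrees with one vertex are the $\sigma\in\cT(I)$, and their facets are all of type (a). Their cells thus form a regular subcomplex with the face poset of $\Kinf(I)$. We identify the two complexes equivariantly through their barycentric subdivisions.

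For an interior point $x$, let $t(x)\in(0,1]$ be the minimum, over $i\ne j$, of the greatest edge length on the path from $i$ to $j$ in $x_I$. This function is continuous, and the subcomplex is $\{t=1\}$. Replacing every edge length $\ell$ by
\[
\min\Bigl(1,\frac{\ell}{1-s+s\,t(x)}\Bigr),\qquad 0\le s\le1,
\]
deforms the interior onto the subcomplex. By \S\ref{compare}, which does not use the present proposition, $\oT(I)$ is a compact manifold with this interior. So the inclusion of the subcomplex in $\oT(I)$ is a homotopy equivalence. A subcomplex with this property is a strong deformation retract.
\end{proof}

\section{Trees and Configurations}\label{compare}

\subsection{Coordinates for pairs}
For a configuration $x\in A(I)$, let $z_{ij}=(\xi_{ij},h_j-h_i)$ be the vector from the point $i$ to the point $j$. Here $h$ denotes the second coordinate.

For a tree $x\in T(I)$, let $h$ be the distance from the root, and put
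\[
z_{ij}=(\xi_{ij},h_j-h_i),\qquad \xi_{ij}=\pm\bigl(\min(h_i,h_j)-h_{i\wedge j}\bigr).
\]
The sign is $+$ if $i$ is left of $j$ and $-$ if $j$ is left of $i$. In all other cases the expression vanishes.

In both settings $z_{ij}=-z_{ji}$ is continuous, piecewise linear and homogeneous. It depends only on $x|_{\{i,j\}}$, and it vanishes exactly when $i$ and $j$ coincide. Moreover
\begin{equation}\label{lip}
|z_{ji}-z_{ji'}|\le2\operatorname{dist}(i,i').
\end{equation}
For trees, move a point at unit speed from $i$ to $i'$; both coordinates then change continuously with speed at most one.

\begin{lem}\label{cycle}
Let $E=T$ or $A$, and let $x,x'\in E(I)$ have the same differences $h_j-h_i$. There is no directed cycle in $I$ along which $\xi_{ij}>\xi'_{ij}$ at every step $i\to j$. If $\xi_{ij}=\xi'_{ij}$ for all $i,j$, then $x=x'$.
\end{lem}

\begin{proof}
For $A$ both claims are clear, since the $\xi_{ij}$ sum to zero along a cycle. For $T$ we reduce to this by a logarithmic limit, in the manner of \cite{Vi}.

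Shift the heights of $x'$ so that $h_i=h'_i$ for all $i$. List the labels of $x$ as $i_1,\dots,i_n$ in depth--first order, from left to right. For $a<b$ we have $\xi_{i_ai_b}\ge0$ and
\[
h_{i_a\wedge i_b}=\min_{a\le c<b}h_{i_c\wedge i_{c+1}} .
\]
For $t>1$ choose real numbers $X_i$ with $X_{i_{c+1}}-X_{i_c}=t^{-h_{i_c\wedge i_{c+1}}}$. If $i$ comes before $j$ in the list, then
\[
t^{\xi_{ij}}\le t^{\min(h_i,h_j)}(X_j-X_i)\le n\,t^{\xi_{ij}} .
\]
Put $L_t(s)=\operatorname{sgn}(s)\log_t(1+|s|)$. It follows that for all $i,j$
\[
\xi_{ij}=\lim_{t\to\infty}L_t\bigl(t^{\min(h_i,h_j)}(X_j-X_i)\bigr).
\]
Define $X'_i$ from $x'$ in the same way. Since $L_t$ is increasing, $\xi_{ij}>\xi'_{ij}$ implies $X_j-X_i>X'_j-X'_i$ for large $t$. Summing along a cycle would give $0>0$.

For the second claim, the numbers $h_i$ and $|\xi_{ij}|$ determine all $h_{i\wedge j}$, and hence the rooted metric tree. The signs of the $\xi_{ij}$ determine the order of the children at each vertex.
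\end{proof}

\subsection{A homeomorphism depending on masses}
Put
\[
\psi(\xi,y)=\frac{\xi}{\sqrt{|\xi|+|y|}},\qquad\psi(0,0)=0 .
\]
This function is continuous, semialgebraic, odd, homogeneous of degree $1/2$, and strictly increasing in $\xi$. It is locally Lipschitz away from $0$, so by homogeneity there is a constant $c$ with
\begin{equation}\label{psi}
|\psi(z)-\psi(z')|\le c\,|z-z'|\,|z|^{-1/2}\qquad\text{if }z\ne0,\ |z-z'|\le|z|/2 .
\end{equation}
For $E=T$ or $A$, and masses $m\in\R_{>0}^I$, define
\[
F_m:E(I)\to V(I),\qquad F_m(x)_j=\Bigl(\sum_im_i\,\psi(z_{ij}),\ h_j\Bigr).
\]
This map commutes with the action of $\R_{>0}$. For a surjection $\phi:I\to J$, let $\phi_*m$ be obtained by adding the masses in each fiber. Then
\begin{equation}\label{diag}
F_m\circ\phi^*=\phi^*\circ F_{\phi_*m}.
\end{equation}

\begin{lem}\label{homeo}
$F_m$ is a homeomorphism. Two labels coincide in $F_m(x)$ if and only if they coincide in $x$.
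\end{lem}

\begin{proof}
Suppose $F_m(x)=F_m(x')$. Then the height differences agree. The first coordinates $f_j=\sum_im_i\psi(z_{ij})$ satisfy $\sum m_jf_j=0$, so they agree exactly and not only up to translation. Thus the antisymmetric matrix
\[
\delta_{ij}=m_im_j\bigl(\psi(z_{ij})-\psi(z'_{ij})\bigr)
\]
has vanishing row sums. If $\delta_{ij}>0$, then $\delta_{ji}<0$, so $\delta_{jl}>0$ for some $l$. Continuing, we find a directed cycle along which $\delta>0$, and hence $\xi>\xi'$. This contradicts Lemma \ref{cycle}. So $\delta=0$, and the same lemma gives $x=x'$.

For $n=|I|\ge2$ we obtain an embedding of the space of rays of $E(I)$ in that of $V(I)$, which is a sphere $S^{2n-3}$. The source has nonzero $H_{2n-3}(\,\cdot\,;\Z/2)$. For $A$ it is a sphere. For $T$ it is a complex of simplices, and the top simplices belong to the binary trees with $n$ labelled leaves. Contracting one edge of such a tree creates a ternary black vertex or a unary white vertex. Each of these can be expanded in exactly two ways, so the sum of the top simplices is a cycle mod $2$.

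By Alexander duality, a compact polyhedron embedded as a proper subset of $S^{2n-3}$ has no homology in degree $2n-3$. So the embedding is onto, and by homogeneity $F_m$ is a homeomorphism. By \eqref{diag} and the surjectivity of $F_{\phi_*m}$, the locus where two given labels coincide is mapped onto the corresponding locus. This gives the last claim.
\end{proof}

Define $\oF_m:\oE(I)\to\overline V(I)$ by
\[
[(\oF_mx)_U]=[F_{m|_U}(x_U)]\qquad\text{for every cluster $U$ of $x$.}
\]
By Lemma \ref{homeo} this is a bijection which preserves clusters. It is semialgebraic in $(m,x)$. For masses $m$ on $I\circ_iJ$, let $m'$ be their pushforward to $I$ and let $m''=m|_J$. Equation \eqref{diag} gives
\begin{equation}\label{mass}
\oF_m(x\circ_iy)=\oF_{m'}(x)\circ_i\oF_{m''}(y).
\end{equation}

\begin{lem}
$\oF_m(x)$ is continuous in $(m,x)$.
\end{lem}

\begin{proof}
Let $m^k\to m$, and let $x^k\in E(I)$ represent interior points converging to $x$. Fix a cluster $U$ of $x$, and choose $t_k>0$ with $t_k^{-1}x^k|_U\to x_U$. Distances within $U$ are then $O(t_k)$.

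For $i\in U$ and $j\notin U$ we have $|z^k_{ji}|/t_k\to\infty$. Indeed, if $U'$ is the smallest cluster containing $U\cup\{j\}$, then in $x_{U'}$ the labels of $U$ coincide with each other but not with $j$. By \eqref{lip} and \eqref{psi}, for $i,i'\in U$,
\[
\psi(z^k_{ji})-\psi(z^k_{ji'})=O\bigl(t_k|z^k_{ji}|^{-1/2}\bigr)=o\bigl(t_k^{1/2}\bigr).
\]
So, up to a translation, the labels outside $U$ contribute $o(t_k^{1/2})$ to the first coordinates of $F_{m^k}(x^k)|_U$. In terms of the action on $V(U)$, this says
\[
t_k^{-1}\cdot F_{m^k}(x^k)|_U\longrightarrow F_{m|_U}(x_U).
\]
Given any $S$, take for $U$ the smallest cluster containing $S$. The limit has nonzero restriction to $S$, by Lemma \ref{homeo}. Hence the $S$--components converge as rays to $[(\oF_mx)_S]$.
\end{proof}

Composing the map for $T$ with the inverse of the map for $A$, we obtain homeomorphisms
\[
G_m:\oT(I)\to\FM(I)
\]
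which preserve interiors and satisfy \eqref{mass}. They are continuous and semialgebraic in all variables, and equivariant when masses are permuted along with labels.

\subsection{Removing the masses}
The symmetric group acts freely on $\FM(I)$, so the quotient is a compact semialgebraic manifold with boundary. It has a semialgebraic collar. Indeed, Connelly's construction \cite{Co} stretches finitely many local collars linearly, by amounts given by a partition of unity, and all of these data can be chosen semialgebraic. Lifting gives an equivariant semialgebraic collar
\[
\kappa:\del\FM(I)\times[0,1]\to\FM(I),\qquad\kappa(b,0)=b .
\]

\begin{proof}[Proof of Proposition \ref{p4}]
By induction on $n=|I|$ we construct homeomorphisms $G_{m,s}:\oT(I)\to\FM(I)$, for $s\ge0$, such that:
\begin{enumerate}
\item they are equivariant, and continuous and semialgebraic in all variables;
\item for each $s$ they satisfy \eqref{mass};
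\item $G_{m,0}=G_m$, and $G_{m,s}$ is independent of $(m,s)$ for $s\ge n$.
\end{enumerate}
For $n=1$ there is nothing to do. For $n\ge2$, the maps of lower arity define
\[
\beta_{m,s}:\del\oT(I)\to\del\FM(I),\qquad
\beta_{m,s}(x\circ_iy)=G_{m',s}(x)\circ_iG_{m'',s}(y).
\]
This is well defined and bijective, since both operads are free on their interiors as operads of sets. It is continuous, since the boundary is a finite union of images of the closed embeddings $\circ_i$. Also $\beta_{m,0}$ is the restriction of $G_m$, and $\beta_{m,s}$ is independent of $(m,s)$ for $s\ge n-1$.

Let $\theta_{m,s}$ be the homeomorphism of $\FM(I)$ which is the identity outside the collar and satisfies
\[
\theta_{m,s}\bigl(\kappa(b,u)\bigr)=\kappa\bigl(\beta_{m,(1-u)s}\,\beta_{m,0}^{-1}(b),\,u\bigr).
\]
Define
\[
G_{m,s}=
\begin{cases}
\theta_{m,s}\circ G_m&0\le s\le n-1,\\
G_{(n-s)m+(s-n+1)\one,\;n-1}&n-1\le s\le n,\\
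G_{\one,\;n-1}&s\ge n.
\end{cases}
\]
In the first range the boundary value is $\beta_{m,s}$ by construction. In the other two ranges it is $\beta_{m,s}$ because $\beta$ no longer depends on its parameters. So (2) holds, and (1) and (3) are clear. By (2) and (3), the values of $G_{m,s}$ for large $s$ form a semialgebraic isomorphism of operads.
\end{proof}

\section{The $\Ainf$--Deligne conjecture}\label{action}

The proof of the Main Theorem is now complete. We record the resulting action, which does not depend on the collars chosen in \S\ref{compare}.

Let $f_1,\dots,f_n$ be Hochschild cochains of an $\Ainf$ algebra with structure cochain $\mu$. A stable tree is evaluated from the leaves to the root \cite{KS}. If the children of a vertex have values $g_1,\dots,g_k$, then its value is the brace $f_i\{g_1,\dots,g_k\}$ at the white vertex $i$, and $\mu\{g_1,\dots,g_k\}$ at a black vertex.

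A cell $C(\Theta)$ of $\FM(n)$ acts through the morphism $\cP\to\M$. If $\Theta$ has a finite edge, the cell acts by zero. Otherwise it acts, up to sign, by the composite of the operations labelling the vertices of $\Theta$. In particular the cells of $\Kinf$ act as in \cite{KSch}. In arity two $\FM(2)=\Kinf(2)$ is a circle. A vertex gives the cup product, and the fundamental class gives the Gerstenhaber bracket.

\appendix
\section{The obstruction to a strict structure on $\Kinf$}\label{app}

\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose that $\Kinf$ is a topological operad with
\begin{equation}\label{exact}
C(\sigma)\circ_iC(\tau)=\bigcup_{\upsilon\in\sigma*_i\tau}C(\upsilon)
\end{equation}
for all $\sigma$, $\tau$ and $i$. We will find arbitrarily many disjoint subintervals of $[0,1]$ of a fixed positive length.

Write $i\prec j$ at a point if $i$ is left of $j$ in the tree of its open cell. This is a strict partial order. If $i$ is left of $j$ in $\tau$, then $i\prec j$ on the whole closed cell $C(\tau)$. By \eqref{exact}, the relations which hold at $x$ or at $y$ persist at $x\circ_ay$, where a relation involving $a$ passes to every label of $y$.

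We write $a\{\dots\}$ for a white vertex $a$ with the listed children, and $(\dots)$ for a black vertex. Parametrize the edge $C(a\{z\})$ by $b_q$, $q\in[0,1]$, with $b_0=(z\,a)$ and $b_1=(a\,z)$. For points $x,y$, let $x\{y\}_q$ be the result of substituting $x$ for $a$ and $y$ for $z$ in $b_q$.

\emph{Step 1: a uniform interval in arity four.} Consider
\[
\Phi(p,q)=\bigl(a\{(l\,r)\}_p\bigr)\{z\}_q .
\]
By \eqref{exact}, the image of $\Phi$ lies in the cells of the seven trees
\begin{gather*}
\upsilon_1=a\{z,(l\,r)\},\qquad \upsilon_2=a\{(z\,l\,r)\},\qquad \upsilon_3=a\{(l\{z\}\ r)\},\\
\upsilon_4=a\{(l\,z\,r)\},\\
\upsilon_5=a\{(l\ r\{z\})\},\qquad \upsilon_6=a\{(l\,r\,z)\},\qquad \upsilon_7=a\{(l\,r),z\}.
\end{gather*}
Let $Y_-$ be the union of the first three closed cells, and $Y_+$ that of the last three.

These two sets are disjoint. We have $z\prec l$ on $C(\upsilon_1)\cup C(\upsilon_2)$, but $l\prec z$ on $Y_+$. Similarly $r\prec z$ on $C(\upsilon_6)\cup C(\upsilon_7)$, but $z\prec r$ on $Y_-$. A common face of $\upsilon_3$ and $\upsilon_5$ would have one edge with exactly $\{l,z\}$ above it and another with exactly $\{z,r\}$ above it, which is impossible.

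At $\Phi(p,0)$ we have $z\prec l$, so this point lies in $Y_-$. Likewise $\Phi(p,1)\in Y_+$. Let $\eta>0$ be the distance between the disjoint compact sets $\Phi^{-1}(Y_-)$ and $\Phi^{-1}(Y_+)$. For every $p$ there is then an open interval of values of $q$, of length at least $\eta$, on which $\Phi(p,q)$ avoids $Y_-\cup Y_+$. On this interval $\Phi(p,q)\in C(\upsilon_4)$, and so $l\prec z\prec r$.

\emph{Step 2: many disjoint intervals.} Choose $x\in C(0\{1,\dots,n\})$. By \eqref{exact}, for each $k$ we can write $x=x_k\{k\}_{p_k}$ for some point $x_k$ and some $p_k$. Let $y$ be obtained from $x$ by substituting $(l_k\,r_k)$ for $k$, for all $k=1,\dots,n$.

By strict associativity, $y\{z\}_q$ is obtained from $\Phi(p_k,q)$ by renaming $l,r$ as $l_k,r_k$ and substituting a point for $a$. So $l_k\prec z\prec r_k$ at $y\{z\}_q$ for all $q$ in an interval $J_k$ of length at least $\eta$. On the other hand, for $k<k'$ we have $k\prec k'$ at $x$, and hence $r_k\prec l_{k'}$ at $y\{z\}_q$ for every $q$. A point of $J_k\cap J_{k'}$ would give $z\prec r_k\prec l_{k'}\prec z$. Thus the $J_k$ are disjoint, and $n\eta\le1$ for all $n$. This is a contradiction.

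\emph{Injective compositions.} Finally, suppose that the $\circ_i$ are injective and cellular and induce the composition of $\M$. The ball $C(\sigma)\times C(\tau)$, of dimension $d$ say, maps to the $d$--skeleton, and its boundary maps to the $(d-1)$--skeleton. By invariance of domain, if its image meets an open $d$--cell, then it covers that cell, with degree $\pm1$. So the open $d$--cells which it meets are exactly those of $\sigma*_i\tau$. By injectivity, the preimage of the $(d-1)$--skeleton is nowhere dense. Taking closures gives \eqref{exact}, which we have excluded.
\end{proof}

\end{document}
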